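\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\S{\Sigma}
\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\D{\mathcal D}
\def\C{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Volumetric Minkowski inequalities]{Volumetric Minkowski inequalities for arbitrary hypersurfaces outside and inside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the sharp inequality between total absolute mean curvature and enclosed volume for hypersurfaces with free boundary outside an arbitrary convex set. Hemispheres are the only extremals. The hypersurface need not be convex, mean convex or star-shaped. We also obtain sharp inequalities for immersed hypersurfaces in unbounded convex sets and for capillary hypersurfaces in the half-space. The proofs transport the enclosed volume onto the sphere of directions and reduce each inequality to an estimate on a half-line.
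\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, $\omega_n=|\SS^n|$ and $\mathbf b_{n+1}=\omega_n/(n+1)$. If a closed convex hypersurface $\S\subset\R^{n+1}$ bounds $\Omega$ and $H$ is the sum of its principal curvatures, the Alexandrov--Fenchel inequalities give
\begin{equation}\label{classical}
\frac1{n\omega_n}\int_\S H\,dA\ \ge\ \Big(\frac{|\S|}{\omega_n}\Big)^{\frac{n-1}n}\ \ge\ \Big(\frac{|\Omega|}{\mathbf b_{n+1}}\Big)^{\frac{n-1}{n+1}}.
\end{equation}
The first inequality is Minkowski's. It holds for star-shaped mean convex hypersurfaces by Guan--Li \cite{GL}. For $n=2$ it was recently proved for all embedded surfaces, with $|H|$ in place of $H$, by Fogagnolo--Mazzieri \cite{FM} and Li--Li \cite{LL}. The inequality between the outer terms of \eqref{classical} is the \emph{volumetric Minkowski inequality}. Chang--Wang \cite{CW} proved it for $2$-convex domains by optimal transport. Agostiniani--Fogagnolo--Mazzieri \cite{AFM} proved it for all smooth bounded domains, again with $|H|$, by nonlinear potential theory.

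In this paper the hypersurface has a boundary, which lies on a convex support. For capillary hypersurfaces in the half-space, Wang--Weng--Xia \cite{WWX} introduced quermassintegrals $\mathcal V_{k,\theta}$ and conjectured the full family of Alexandrov--Fenchel inequalities. They also asked whether convexity can be weakened. The convex case was settled in \cite{HWYZ,MWWX}, and the Minkowski inequality for star-shaped mean convex capillary hypersurfaces was proved in \cite{WWX2}. For a curved support, Choe--Ghomi--Ritor\'e showed that the half-space is the worst case among exteriors of convex sets. They did so for the two ends of the quermassintegral scale, namely the total Gauss curvature \cite{CGR1} and the area \cite{CGR2}. See also \cite{LWW,FJMP}. Our main result establishes this principle for the total mean curvature. To our knowledge it is new even for mean convex hypersurfaces.

Let $O\subset\R^{n+1}$ be a closed convex set with nonempty interior, smooth boundary and outward unit normal $N$. A compact smooth embedded hypersurface $\S$ has \emph{free boundary outside $O$} if $\S\cap O=\p\S$ and the outward conormal of $\p\S$ in $\S$ is $\mu=-N$. It \emph{encloses} a bounded open set $\Omega\subset\R^{n+1}\setminus O$ if $\p\Omega\setminus O=\S\setminus\p\S$ and $\Omega$ lies on one side of $\S$.

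\begin{thm}\label{thm1}
Let $\S$ have free boundary outside $O$ and enclose $\Omega$. Then
\begin{equation}\label{main1}
\int_\S|H|\,dA\ \ge\ \frac{n\omega_n}2\Big(\frac{2|\Omega|}{\mathbf b_{n+1}}\Big)^{\frac{n-1}{n+1}}.
\end{equation}
Equality holds if and only if $\S$ is a hemisphere whose equatorial disc lies in $\p O$.
\end{thm}

Our second result concerns the inside of a convex set and allows self-intersections. Let $\Xi\subset\R^{n+1}$ be closed and convex, and suppose that its recession cone $\C=\{\xi:\Xi+\xi\subset\Xi\}$ has nonempty interior. Let $\S$ be a compact oriented immersed hypersurface with interior in $\operatorname{int}\Xi$ and boundary in $\p\Xi$. It has \emph{free boundary in $\Xi$} if at each boundary point $\mu$ is the outer normal of a supporting hyperplane of $\Xi$. Its \emph{winding number} $w$ is the integer-valued function on $\operatorname{int}\Xi$ with bounded support and distributional gradient $Dw=-\nu\,dA$. If $\S$ is embedded and encloses $\Omega$, then $w=\mathbf 1_\Omega$.

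\begin{thm}\label{thm2}
Let $\S$ be immersed with free boundary in $\Xi$, and put $\alpha=|\C\cap\SS^n|$. Then
\begin{equation}\label{main2}
\int_\S|H|\,dA\ \ge\ n\alpha\Big(\frac{n+1}\alpha\int_\Xi|w|^{\frac{n+1}{n-1}}dx\Big)^{\frac{n-1}{n+1}}.
\end{equation}
If $\S$ is embedded, $w=\mathbf 1_\Omega$ and equality holds, then $\S=c+R(\C\cap\SS^n)$ for some $c\in\R^{n+1}$ and $R>0$.
\end{thm}

When $\Xi$ is a cone, spherical sectors centered at the vertex attain equality. When $\Xi=\R^{n+1}$, Theorem \ref{thm2} extends the inequality of \cite{AFM} to all closed immersed hypersurfaces, and spheres of any multiplicity attain equality.

For a capillary hypersurface in $\overline\R^{n+1}_+$, let $\Omega$ be the enclosed domain and $D\subset\R^n$ the wetted region. Write $\SS^n_\theta=\{\xi\in\SS^n:\xi_{n+1}\ge\cos\theta\}$.

\begin{thm}\label{thm3}
Let $\S\subset\overline\R^{n+1}_+$ be an embedded capillary hypersurface with contact angle $\theta\in(0,\frac\pi2]$. Then
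\begin{equation}\label{main3}
\int_\S|H|\,dA\ \ge\ n|\SS^n_\theta|\left[\frac{n+1}{|\SS^n_\theta|}\Big(|\Omega|+\cot\theta\int_D\dist(x',\p D)\,dx'\Big)\right]^{\frac{n-1}{n+1}},
\end{equation}
and spherical caps attain equality.
\end{thm}

These results fall short of the main open problems in the subject. We do not prove the first inequality in \eqref{classical} for mean convex hypersurfaces when $n\ge3$, and we do not treat higher order mean curvatures. For $\theta<\frac\pi2$, Theorem \ref{thm3} bounds $\int_\S|H|$ and not $\mathcal V_{2,\theta}$, so it does not answer the question in \cite{WWX}. Remark \ref{rem} explains why the method reaches the volume but not the area.

The proofs use no curvature flow and no minimizing hull. We construct a convex function $\vp$ with $|\n\vp|=1$ whose gradient spreads the volume of $\Omega$ over the sphere, and we insert $\n\vp$ in the first variation formula. The gradient lines of $\vp$ are half-lines, and each one that starts in $\Omega$ has to cross $\S$. This gives a sharp estimate on every half-line separately.

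Several ingredients have predecessors. Testing the first variation with a transport map follows Brendle \cite{B} and Brendle--Eichmair \cite{BE}. Decomposition along transport rays is in the spirit of Klartag \cite{K}, and transport by Gauss maps of convex level sets was studied by Bogachev--Kolesnikov \cite{BK}. Lemma \ref{half} is a version of the estimate for restricted normal cones in \cite{CGR1,LWW,FJMP}. The discrete construction in Proposition \ref{transport} adapts the method of Caffarelli--Kochengin--Oliker \cite{CKO}.

\medskip
\textit{The paper is organized as follows.} Section 2 describes the rays of a convex function with unit gradient. Section 3 constructs the transport and keeps its rays away from the obstacle. Section 4 contains the estimate along rays. Section 5 proves the three inequalities and treats the equality cases.

\section{Convex functions with unit gradient}

Throughout, $p=\frac{n+1}{n-1}$ and $d\xi$ is the area measure of $\SS^n$. We write $h$ for the second fundamental form and $\dv_\S X=\tr DX-\<DX\,\nu,\nu\>$. For every smooth vector field $X$,
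\begin{equation}\label{fv}
\int_\S\dv_\S X\,dA=\int_\S H\<X,\nu\>\,dA+\int_{\p\S}\<X,\mu\>\,ds.
\end{equation}

\subsection{Rays}
Let $\D$ be the class of convex $1$-Lipschitz functions on $\R^{n+1}$ that have a subgradient of length one at every point. This class is closed under locally uniform limits. If $\vp\in\D$ and $\xi\in\p\vp(x)$ is a unit vector, then
\begin{equation}\label{ray}
\vp(x+t\xi)=\vp(x)+t,\qquad \xi\in\p\vp(x+t\xi)\qquad\text{for all }t\ge0.
\end{equation}

We use Alexandrov's theorem in the following form \cite[Theorem 14.25]{V}. At almost every $x$, a convex function $\vp$ has a second order Taylor expansion, with Hessian $K(x)\ge0$. The existence of this expansion is equivalent to
\begin{equation}\label{alex}
\sup_{q\in\p\vp(z)}|q-\n\vp(x)-K(x)(z-x)|=o(|z-x|).
\end{equation}
Moreover, the distributional Hessian satisfies $D^2\vp\ge K\,dx$. Let $E_0$ be the set of points at which the expansion holds. If $\vp\in\D$ and $x\in E_0$, then \eqref{ray} gives $K(x)\n\vp(x)=0$.

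\begin{lem}\label{riccati}
Let $\vp\in\D$, $x\in E_0$, $\xi=\n\vp(x)$ and $t>0$. Then $x+t\xi\in E_0$ and
\[
K(x+t\xi)=K(x)\,(I+tK(x))^{-1}.
\]
\end{lem}

\begin{proof}
Put $y_0=x+t\xi$ and $K=K(x)$. Every $y$ can be written uniquely as $y=z+tq$ with $q\in\p\vp(z)$. The map $y\mapsto z$ is $1$-Lipschitz and sends $y_0$ to $x$. The Moreau envelope $\vp_t(y)=\vp(z)+\frac t2|q|^2$ is $C^1$ with gradient $q$. By \eqref{alex},
\[
q=\xi+K(I+tK)^{-1}(y-y_0)+o(|y-y_0|).
\]
It therefore suffices to show that $\vp(y)=\vp_t(y)+\frac t2+o(|y-y_0|^2)$.

The Lipschitz bound gives $\vp(y)\le\vp(z)+t|q|\le\vp_t(y)+\frac t2$. For the reverse bound choose a unit vector $q'\in\p\vp(z)$. Then
\[
\vp(y)\ge\vp(z)+t\<q',q\>=\vp_t(y)+\tfrac t2-\tfrac t2|q-q'|^2,
\]
and $|q-q'|=o(|y-y_0|)$ by \eqref{alex}.
\end{proof}

\subsection{Integration along rays}
Let $E\subset E_0$ be the set where $K$ has rank $n$. On $E$ let $\kappa_1,\dots,\kappa_n$ be the positive eigenvalues of $K$, and put
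\[
r=(\kappa_1\cdots\kappa_n)^{-1/n}.
\]
Suppose that $x\in E$ and $\xi=\n\vp(x)$. The set $\{y:\xi\in\p\vp(y)\}$ is convex, and $\vp$ is affine on it. Since $K(x)$ is positive definite on $\xi^\perp$, this set lies in the line $x+\R\xi$. Hence a point of $E$ is determined by $\xi=\n\vp$ and $s=\vp$. We denote it by $x(\xi,s)$. By Lemma \ref{riccati}, for each $\xi$ the parameter $s$ ranges over a set $I_\xi$ that is empty or an interval unbounded above.

\begin{prop}\label{disint}
Let $\vp\in\D$.
\begin{enumerate}
\item $\n\vp(E_0\setminus E)$ is a null subset of $\SS^n$.
\item For every Borel function $F\ge0$,
\[
\int_EF\,dx=\int_{\SS^n}\int_{I_\xi}F\,r^n\,ds\,d\xi,
\]
where $F$ and $r$ are evaluated at $x(\xi,s)$.
\item For $s\in I_\xi$,
\[
\int_{I_\xi\cap(-\infty,s)}r(\xi,s')^n\,ds'\le\frac{r(\xi,s)^{n+1}}{n+1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Consider $\Psi=e^\vp\n\vp$ on $E_0$. By \eqref{alex} it is differentiable relative to $E_0$ at every point, with derivative $e^\vp(K+\xi\otimes\xi)$. So $E_0$ is a countable union of sets on which $\Psi$ is Lipschitz, and the area formula applies \cite[3.1.8, 3.2.5]{F}.

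On $E_0\setminus E$ the Jacobian vanishes, so $\Psi(E_0\setminus E)$ is Lebesgue null. By Lemma \ref{riccati}, this image contains a half-line in each direction $\xi\in\n\vp(E_0\setminus E)$. This proves (1).

On $E$ the map $\Psi$ is injective, with Jacobian $e^{(n+1)\vp}r^{-n}$. Polar coordinates $\Psi=e^s\xi$ give (2).

For (3), let $s'=s-t\in I_\xi$ with $t>0$. By Lemma \ref{riccati}, the positive numbers $1/\kappa_i$ all increase by $t$ from $s'$ to $s$. The geometric mean is superadditive, so $0<r(\xi,s-t)\le r(\xi,s)-t$. Integration in $t$ gives (3).
\end{proof}

\section{Transport onto the sphere}

\subsection{Directions pointing into the obstacle}

\begin{lem}\label{half}
Let $\Gamma\subset\p O$ be compact and $u\in C(\Gamma)$. Let $Z(u)$ be the set of $\xi\in\SS^n$ for which some maximum point $x\in\Gamma$ of $\<x,\xi\>-u(x)$ satisfies $\<\xi,N(x)\><0$. Then $|Z(u)|\le\omega_n/2$.
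\end{lem}

\begin{proof}
For $q\in\R^{n+1}$ put $g(q)=\max_{x\in\Gamma}(\<x,q\>-u(x))$, and call a maximum point a \emph{maximizer for $q$}.

Suppose first that $\Gamma$ is finite. The maximizer is then unique for $q$ outside finitely many hyperplanes. Convexity of $O$ gives $\<x'-x,N(x)\>\le0$ for $x,x'\in\Gamma$. So a maximizer $x$ for $q$ is also a maximizer for $q+tN(x)$ whenever $t\ge0$. In particular, reflection in $N(x)^\perp$ sends those $q$ with maximizer $x$ and $\<q,N(x)\><0$ to vectors with the same maximizer and $\<q,N(x)\>>0$. Hence, on each sphere centered at $0$, the vectors having a maximizer with $\<q,N(x)\><0$ fill at most half of the area.

Now let $\Gamma$ be compact. The convex function $g$ is differentiable at almost every $q$, and there the maximizer $x(q)$ is unique. Approximate $\Gamma$ by increasing finite subsets with dense union. At such $q$ their maximizers converge to $x(q)$. By Fatou's lemma, for almost every $\rho>0$,
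\begin{equation}\label{rho}
\big|\{\xi\in\SS^n:\<\xi,N(x(\rho\xi))\><0\}\big|\le\omega_n/2.
\end{equation}

Finally, let $\xi\in Z(u)$ be a point at which the Lipschitz function $g|_{\SS^n}$ is differentiable. All maximizers for $\xi$ have the same component orthogonal to $\xi$, so they lie on one line parallel to $\xi$. Let $x$ be a maximizer with $\<\xi,N(x)\><0$. It is the first point of that line which belongs to $O$.

If $\rho<1$ and $x_\rho$ is a maximizer for $\rho\xi$, adding the two maximality inequalities gives $\<x_\rho,\xi\>\le\<x,\xi\>$. As $\rho\uparrow1$, every limit point of $x_\rho$ is a maximizer for $\xi$, and hence equals $x$. Thus $\<\xi,N(x_\rho)\><0$ for $\rho$ close to $1$. Apply Fatou's lemma along a sequence $\rho\uparrow1$ for which \eqref{rho} holds.
\end{proof}

\subsection{Existence of the transport}
Let $f\ge0$ be a bounded measurable function with bounded support, and assume that $m=\int f^p\,dx>0$. We say that $\vp\in\D$ \emph{transports $f$ with bound $\Lambda$} if
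\[
(\n\vp)_\#(f^p\,dx)\le\Lambda\,d\xi.
\]

\begin{prop}\label{transport}\
\begin{enumerate}
\item Let $\C$ be a closed convex cone with nonempty interior, and let $\Lambda>m/|\C\cap\SS^n|$. Then some $\vp\in\D$ transports $f$ with bound $\Lambda$ and has $\n\vp\in\C$ wherever it is differentiable.
\item Let $\Gamma\subset\p O$ be compact, $\eta>0$ and $\Lambda>2m/\omega_n$. Then some $\vp\in\D$ transports $f$ with bound $\Lambda$ and satisfies
\begin{equation}\label{neumann}
\<q,N(x)\>\ge-\eta\qquad\text{for all }x\in\Gamma,\ t>0,\ q\in\p\vp(x+tN(x)).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We prove (2). The proof of (1) is the same, with $\Gamma=\emptyset$ and with $\C\cap\SS^n$ in place of $\SS^n$. It also follows from Brenier's theorem.

\emph{Step 1: a discrete problem.} Choose a ball $B_L$ centered at $0$ that contains $\Gamma$ and the support of $f$. Partition $\SS^n$ into finitely many Borel sets $S_i$ of positive measure and diameter at most $1/j$, and pick $\xi_i\in S_i$. For numbers $a_i\ge-L-1$ put
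\[
\ell_i(x)=\<x,\xi_i\>-a_i,\qquad \psi=\max\{0,\max_i\ell_i\}.
\]
Let $W_i$ be the open set where $\ell_i>0$ and $\ell_i>\ell_k$ for all $k\ne i$. We call $(a_i)$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\int_{W_i}f^p\,dx\le\Lambda|S_i|$ for every $i$.
\item[(A2)] For every $x\in\Gamma$, either $\psi(x)=0$, or $\psi(x)=\ell_i(x)$ for some $i$ with $\<\xi_i,N(x)\>>-\eta$.
\end{enumerate}
The admissible set is closed, and it contains the point with all $a_i=L+1$. Choose an admissible point that minimizes $\sum_ia_i$.

We claim that every index $i$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] $a_i=-L-1$;
\item[(b)] $\int_{W_i}f^p\,dx=\Lambda|S_i|$;
\item[(c)] $\ell_i(x)=\psi(x)$ at some $x\in\Gamma$ with $\<\xi_i,N(x)\>\le-\eta$.
\end{enumerate}
Suppose that all three fail, and decrease $a_i$ slightly. The sets $W_k$ with $k\ne i$ shrink, and the mass of $W_i$ changes continuously, so (A1) persists. Condition (A2) clearly persists where $\<\xi_i,N\>>-\eta$. On the remaining compact part of $\Gamma$ we have $\ell_i<\psi$, so (A2) persists there too. This contradicts minimality and proves the claim.

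\emph{Step 2: for large $j$, some index satisfies (a).} Suppose not, along a sequence $j\to\infty$. After subtracting constants and passing to a subsequence, the functions $\psi|_\Gamma$ converge uniformly to some $u$. Let $Z_\eta$ be the compact set of those $\xi$ for which some maximum point $x\in\Gamma$ of $\<x,\xi\>-u(x)$ has $\<\xi,N(x)\>\le-\eta$.

In case (c), the point $x$ maximizes $\<\cdot,\xi_i\>-\psi$ on $\Gamma$. So the cells $S_i$ of type (c) eventually lie in any given neighborhood of $Z_\eta$. By Lemma \ref{half}, their total measure is at most $\omega_n/2+o(1)$. The cells of type (b) have total measure at most $m/\Lambda<\omega_n/2$. These two families cannot cover $\SS^n$, a contradiction.

\emph{Step 3: passage to the limit.} By Step 2, for large $j$ we have $\psi\ge1$ on $B_L$. There $\psi$ coincides with $\vp_j=\max_i\ell_i\in\D$. A subsequence of $\vp_j-\vp_j(0)$ converges locally uniformly to some $\vp\in\D$, and the gradients converge almost everywhere. For a continuous function $F\ge0$ on $\SS^n$, condition (A1) gives
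\[
\int F(\n\vp_j)f^p\,dx\le\Lambda\sum_iF(\xi_i)|S_i|.
\]
Hence $\vp$ transports $f$ with bound $\Lambda$.

By (A2), at every $x\in\Gamma$ there is $\xi\in\p\vp(x)$ with $\<\xi,N(x)\>\ge-\eta$. If $q\in\p\vp(x+tN(x))$ with $t>0$, monotonicity of $\p\vp$ gives $\<q-\xi,N(x)\>\ge0$. This proves \eqref{neumann}.
\end{proof}

\section{The estimate along rays}

Let $\S$ be a compact immersed hypersurface and let $\chi\ge0$ be a continuous function on $\S$. Let $\zeta_\e$ be a standard radial mollifier supported in $B_\e$, and let $\e\to0$ along a sequence. For $y\in\R^{n+1}$ and $\xi\in\SS^n$ define
\[
g_\e(y,\xi)=\int_\S\chi\,|\<\xi,\nu(z)\>|\,\zeta_\e(z-y)\,dA(z).
\]
The integral of $g_\e$ along a ray is a smoothed count of the crossings of that ray with $\S$. The next lemma shows that it controls the winding number.

\begin{lem}\label{cross}
Let $w$ be a bounded function on $\R^{n+1}$, and let $B$ be a closed ball containing the unit neighborhood of its support. Let $x\in B$ be a point of continuity of $w$, and let $\xi\in\SS^n$. Suppose that $Dw=-\chi\nu\,dA$ in an open set containing $B\cap\{x+t\xi:t\ge0\}$. Then
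\[
|w(x)|\le\liminf_{\e\to0}\int_0^\infty g_\e(x+t\xi,\xi)\,dt.
\]
\end{lem}

\begin{proof}
The function $w_\e=w*\zeta_\e$ vanishes on $\p B$. For small $\e$ it satisfies $|\<\n w_\e,\xi\>|\le g_\e(\cdot,\xi)$ on the part of the ray inside $B$. Integrate along this segment and use $w_\e(x)\to w(x)$.
\end{proof}

\begin{prop}\label{key}
Let $\vp\in\D$ transport $f$ with bound $\Lambda$, and put $X_\e=\n\vp*\zeta_\e$. Assume that for almost every $x$, with $\xi=\n\vp(x)$,
\begin{equation}\label{hyp}
f(x)\le\liminf_{\e\to0}\int_0^\infty g_\e(x+t\xi,\xi)\,dt.
\end{equation}
Then
\[
\liminf_{\e\to0}\int_\S\chi\,\dv_\S X_\e\,dA\ \ge\ n\,\frac m\Lambda\,\big((n+1)\Lambda\big)^{1/p}.
\]
\end{prop}

\begin{proof}
Let $y\in E$, $\xi=\n\vp(y)$ and $K=K(y)$, and let $\nu$ be any unit vector. The adjugate matrix of $K$ is $r^{-n}\xi\otimes\xi$. Hence the restriction of the form $K$ to $\nu^\perp$ has determinant $r^{-n}\<\xi,\nu\>^2$. By the arithmetic-geometric mean inequality and $n\ge2$,
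\begin{equation}\label{amgm}
\tr K-\<K\nu,\nu\>\ \ge\ \frac nr\,|\<\xi,\nu\>|^{2/n}\ \ge\ \frac nr\,|\<\xi,\nu\>|.
\end{equation}
Since $DX_\e\ge K*\zeta_\e$ and $K\ge0$, Fubini's theorem and Proposition \ref{disint} (2) yield
\begin{equation}\label{step1}
\int_\S\chi\dv_\S X_\e\,dA\ \ge\ \int_E\frac nr\,g_\e(y,\n\vp(y))\,dy
= n\int_{\SS^n}\int_{I_\xi}r^{n-1}g_\e\,ds\,d\xi .
\end{equation}

Fix $\xi$ and put $G_\e(s)=\int_s^\infty g_\e(x(\xi,s'),\xi)\,ds'$ for $s\in I_\xi$. We apply Minkowski's integral inequality in $L^p(I_\xi,r^nds)$, then Proposition \ref{disint} (3) and the identity $(n+1)/p=n-1$:
\begin{equation}\label{step2}
\begin{aligned}
\Big(\int_{I_\xi}G_\e^p\,r^n\,ds\Big)^{1/p}
&\le\int_{I_\xi}\Big(\int_{I_\xi\cap(-\infty,s')}r^n\,ds\Big)^{1/p}g_\e(x(\xi,s'),\xi)\,ds'\\
&\le(n+1)^{-1/p}\int_{I_\xi}r^{n-1}g_\e\,ds'.
\end{aligned}
\end{equation}

Let $M(\xi)=\int_{I_\xi}f^pr^n\,ds$. By \eqref{hyp} and Proposition \ref{disint} (2), we have $f\le\liminf G_\e$ almost everywhere on almost every ray. So \eqref{step1}, \eqref{step2} and Fatou's lemma give
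\[
\liminf_{\e\to0}\int_\S\chi\dv_\S X_\e\,dA\ge n(n+1)^{1/p}\int_{\SS^n}M^{1/p}\,d\xi.
\]
The transport bound and Proposition \ref{disint} (1) show that $f=0$ almost everywhere outside $E$. Hence $M\,d\xi=(\n\vp)_\#(f^pdx)$, so that $M\le\Lambda$ and $\int M\,d\xi=m$. Therefore $\int M^{1/p}d\xi\ge m\Lambda^{1/p-1}$, which completes the proof.
\end{proof}

As $\Lambda\downarrow m/\alpha$, the lower bound in Proposition \ref{key} tends to
\begin{equation}\label{limit}
n\alpha\Big(\frac{(n+1)m}\alpha\Big)^{\frac{n-1}{n+1}}.
\end{equation}

\begin{rem}\label{rem}
In the applications below, the curvature of $\S$ enters only through its first variation. The first inequality in \eqref{classical} cannot follow from that information alone. Indeed, the flat unit $n$-disc has first variation of total mass $n|\mathbb B^n|$, and this is smaller than $n\omega_n^{1/n}|\mathbb B^n|^{(n-1)/n}$.
\end{rem}

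\section{Minkowski inequalities}

\subsection{Proof of the inequalities}

\begin{proof}[\textbf{Proof of \eqref{main2}}]
Extend $w$ by zero, and assume that it does not vanish almost everywhere. Take $f=|w|$ and $\chi=1$. Let $\vp$ be given by Proposition \ref{transport} (1) for the recession cone $\C$.

A ray that starts in $\operatorname{int}\Xi$ and has its direction in $\C$ stays in $\operatorname{int}\Xi$. So Lemma \ref{cross} gives \eqref{hyp}. The field $X_\e$ takes values in $\C$ and has length at most one. The free boundary condition gives $\<\xi,\mu\>\le0$ for all $\xi\in\C$. Hence \eqref{fv} yields
\[
\int_\S\dv_\S X_\e\,dA\le\int_\S|H|\,dA.
\]
Proposition \ref{key} and \eqref{limit} now give \eqref{main2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $\C$ be the cone over $\SS^n_\theta$. Along $\p\S$ we have $\mu=\cos\theta\,\bar\nu-\sin\theta\,e_{n+1}$, where $\bar\nu$ is the outward normal of $D$ in $\R^n$. Thus $\<\xi,\mu\>\le0$ for all $\xi\in\C$. Put
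\[
U=\{(x',z):x'\in D,\ -\cot\theta\,\dist(x',\p D)<z<0\},\qquad f=\mathbf 1_{\Omega\cup U}.
\]
A ray that starts in $U$ with direction in $\SS^n_\theta$ meets $\R^n$ in the interior of $D$, and then enters $\Omega$. A ray with such a direction that starts in $\Omega$ stays in the open half-space. In both cases we apply Lemma \ref{cross} to $w=\mathbf 1_\Omega$ at a point of the ray in $\Omega$, and obtain \eqref{hyp} with $\chi=1$.

The previous proof now applies with $\alpha=|\SS^n_\theta|$ and $m=|\Omega|+|U|$, and gives \eqref{main3}. For a spherical cap, $\Omega\cup U$ is, up to a null set, the sector of the ball spanned by $\S$. So equality holds.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{main1}}]
Let $d=\dist(\cdot,O)$, and let $\pi$ be the nearest point projection onto $O$. Then $\n d=N\circ\pi$ outside $O$. Fix a closed ball $B$ containing the unit neighborhood of $\Omega$, and put $\Gamma=\pi(B\setminus\operatorname{int}O)$. For small $\delta>0$ let
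\[
f=\mathbf 1_{\Omega\cap\{d>\delta\}},\qquad m_\delta=|\Omega\cap\{d>\delta\}|,\qquad\eta=\frac\delta{2\operatorname{diam}B}.
\]
For $\Lambda>2m_\delta/\omega_n$, let $\vp$ be given by Proposition \ref{transport} (2). By \eqref{neumann},
\begin{equation}\label{away}
\<q,\n d(y)\>\ge-\eta\qquad\text{for all }y\in B\setminus O,\ q\in\p\vp(y).
\end{equation}
Choose a smooth nondecreasing function $\gamma$ with $\gamma=0$ on $(-\infty,\delta/8]$, $\gamma=1$ on $[\delta/4,\infty)$ and $\gamma'\le16/\delta$. Put $\chi=\gamma(d)$.

Let $x\in\Omega$ be a point of differentiability of $\vp$ with $d(x)>\delta$. By \eqref{ray} and \eqref{away}, along the ray from $x$ the function $d$ decreases at rate at most $\eta$ as long as the ray is in $B\setminus O$. Hence $d>\delta/2$ on the whole part of the ray inside $B$. On $\{d>\delta/4\}$ we have $D\mathbf 1_\Omega=-\chi\nu\,dA$. So Lemma \ref{cross} gives \eqref{hyp}.

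Next we apply \eqref{fv} to the field $\chi X_\e$, which vanishes near $\p\S$:
\begin{equation}\label{cut}
\int_\S\chi\dv_\S X_\e\,dA\le\int_\S|H|\,dA-\int_\S\gamma'(d)\,\big\<X_\e,\n d-\<\n d,\nu\>\nu\big\>\,dA.
\end{equation}
Since $\S$ meets $\p O$ orthogonally, there is a constant $C$, independent of $\delta$, such that
\[
|\S\cap\{d\le\delta\}|\le C\delta,\qquad|\<\n d,\nu\>|\le C\delta\quad\text{on }\S\cap\{0<d\le\delta\}.
\]
On the support of $\gamma'(d)$ in $\S$, inequality \eqref{away} and the continuity of $\n d$ give $\<X_\e,\n d\>\ge-\eta-o(1)$ uniformly as $\e\to0$. So the right side of \eqref{cut} is at most $\int_\S|H|\,dA+C'\delta+o(1)$, with $C'$ independent of $\delta$ and $\Lambda$.

Proposition \ref{key} and \eqref{limit}, with $\alpha=\omega_n/2$, yield
\[
\int_\S|H|\,dA+C'\delta\ \ge\ \frac{n\omega_n}2\Big(\frac{2m_\delta}{\mathbf b_{n+1}}\Big)^{\frac{n-1}{n+1}}.
\]
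Letting $\delta\to0$ proves \eqref{main1}.
\end{proof}

\subsection{The equality cases}
We treat Theorem \ref{thm1} and the embedded case of Theorem \ref{thm2} together. In the setting of Theorem \ref{thm1} we put $\alpha=\omega_n/2$.

\begin{lem}\label{gauss}
In either setting, $\int_{\{h>0\}}\det h\,dA\ge\alpha$. Moreover, on every component of $\S$, the integral of $|\det h|$ over the set where $h$ is definite is at least $\alpha$.
\end{lem}

\begin{proof}
We show that for a set of directions $\xi$ of measure at least $\alpha$, the function $\<x,\xi\>$ attains its maximum over $\overline\Omega$ at an interior point of $\S$. At such a point $\nu=\xi$ and $h\ge0$. The first claim then follows from the area formula for the Gauss map.

In the setting of Theorem \ref{thm2}, every unit vector $\xi\in\operatorname{int}\C$ has this property. Indeed, $\xi$ points into $\operatorname{int}\Xi$ along $\p\Xi$, and $\<\xi,\mu\><0$ on $\p\S$.

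In the setting of Theorem \ref{thm1}, put $\Gamma=\overline\Omega\cap O$. If $\Gamma$ is empty, every direction works. Otherwise apply Lemma \ref{half} with $u=0$. For a set of directions of measure at least $\omega_n/2$, every maximum point $x$ of $\<\cdot,\xi\>$ on $\Gamma$ satisfies $\<\xi,N(x)\>\ge0$. Equality can occur only if $x\in\p\S$ and $\xi=\pm\nu(x)$, and these directions form a null set. If $\<\xi,N(x)\>>0$, the height increases along a curve in $\overline\Omega$ that leaves $x$ in the direction $N(x)$. So the maximum over $\overline\Omega$ is not attained on $\Gamma$.

For the second claim, apply the same argument to a component $\S'$ in place of $\overline\Omega$, with $\Gamma=\p\S'$. At the maximum points so obtained, $\nu=\pm\xi$ and $h$ is semidefinite.
\end{proof}

\begin{proof}[\textbf{Completion of the proofs of Theorems \ref{thm1} and \ref{thm2}}]
Suppose that equality holds, and define $R$ by $|\Omega|=\alpha R^{n+1}/(n+1)$. Then $\int_\S|H|\,dA=n\alpha R^{n-1}$.

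Let $P=\{H>0\}$. Consider a normal variation whose speed $\phi$ is compactly supported in $P\setminus\p\S$. The derivatives of $\int_\S|H|\,dA$ and of $|\Omega|$ are $\int(H^2-|h|^2)\phi\,dA$ and $\int\phi\,dA$. The inequality holds for all the varied hypersurfaces, so
\[
H^2-|h|^2=\frac{n(n-1)}{R^2}\qquad\text{on }P.
\]
It follows that $H\ge n/R$ on $P$. In particular $P$ is open and closed, so it is a union of components of $\S$. By Maclaurin's inequality, $\det h\le R^{-n}$ wherever $h>0$. Lemma \ref{gauss} then gives $|P|\ge\alpha R^n$. Therefore
\[
n\alpha R^{n-1}=\int_\S|H|\,dA\ge\frac nR|P|\ge n\alpha R^{n-1}.
\]
Hence $|P|=\alpha R^n$, $H=n/R$ on $P$, and $H=0$ outside $P$. On $P$ we obtain $|h|^2=H^2/n$, so each component of $P$ lies on a sphere of radius $R$.

By the second part of Lemma \ref{gauss}, no component of $\S$ is minimal, and each component of $P$ has area at least $\alpha R^n$. So $\S$ is a connected subset of a sphere $\p B_R(c)$, and its area is $\alpha R^n$.

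In the setting of Theorem \ref{thm2}, the proof of Lemma \ref{gauss} shows that $\S$ contains $c+R(\C\cap\SS^n)$. The two sets have the same area, so they coincide.

In the setting of Theorem \ref{thm1}, the boundary $\p\S$ is not empty, since $\S$ has half the area of the sphere. Pick $x\in\p\S$. The vector $N(x)=-\mu$ is tangent to the sphere, so the supporting hyperplane of $O$ at $x$ passes through $c$. The open hemisphere
\[
\{y\in\p B_R(c):\<y-c,N(x)\>>0\}
\]
is disjoint from $O$, and hence from $\p\S$. It is connected and meets $\S$ near $x$, so it is contained in $\S$. Comparing areas, $\S$ is the closure of this hemisphere. Its equator lies in $O$ and in a supporting hyperplane, so the equatorial disc lies in $\p O$. Conversely, such a hemisphere gives equality in \eqref{main1}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).
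\bibitem{BK} V. I. Bogachev and A. V. Kolesnikov, \emph{Mass transport generated by a flow of Gauss maps}, J. Funct. Anal. 256 (2009).
\bibitem{B} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021).
\bibitem{BE} S. Brendle and M. Eichmair, \emph{Proof of the Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew. Math. 804 (2023).
\bibitem{CKO} L. Caffarelli, S. Kochengin and V. Oliker, \emph{On the numerical solution of the problem of reflector design with given far-field scattering data}, Contemp. Math. 226 (1999).
\bibitem{CW} S.-Y. A. Chang and Y. Wang, \emph{Some higher order isoperimetric inequalities via the method of optimal transport}, Int. Math. Res. Not. (2014).
\bibitem{CGR1} J. Choe, M. Ghomi and M. Ritor\'e, \emph{Total positive curvature of hypersurfaces with convex boundary}, J. Differential Geom. 72 (2006).
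\bibitem{CGR2} J. Choe, M. Ghomi and M. Ritor\'e, \emph{The relative isoperimetric inequality outside convex domains in $\R^n$}, Calc. Var. Partial Differential Equations 29 (2007).
\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.
\bibitem{FJMP} N. Fusco, V. Julin, M. Morini and A. Pratelli, \emph{The isoperimetric inequality for the capillary energy outside convex sets}, arXiv:2509.10200.
\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009).
\bibitem{HWYZ} Y. Hu, Y. Wei, B. Yang and T. Zhou, \emph{A complete family of Alexandrov--Fenchel inequalities for convex capillary hypersurfaces in the half-space}, Math. Ann. 390 (2024).
\bibitem{K} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).
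\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.
\bibitem{LWW} L. Liu, G. Wang and L. Weng, \emph{The relative isoperimetric inequality for minimal submanifolds with free boundary in the Euclidean space}, J. Funct. Anal. 285 (2023).
\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, Math. Z. (2025).
\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{WWX} G. Wang, L. Weng and C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary}, Math. Ann. 388 (2024).
\bibitem{WWX2} G. Wang, L. Weng and C. Xia, \emph{A Minkowski-type inequality for capillary hypersurfaces in a half-space}, J. Funct. Anal. 287 (2024).
\end{thebibliography}
\end{document}
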